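\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\wh{\widehat}
\def\G{\Gamma}
\def\La{\Lambda}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\A{\mathcal{A}}
\def\Ca{\mathfrak{C}}
\def\ssm{\smallsetminus}
\def\onto{\twoheadrightarrow}
\def\hr{\hookrightarrow}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PMod}{PMod}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Grothendieck pairs in arrangement groups]
{Pure braid groups, hyperplane arrangements, and Grothendieck pairs from twisted fibre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

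\begin{document}

\begin{abstract}
We determine which complex hyperplane arrangements have a Grothendieck rigid fundamental group. Either the group is the direct product of a free group and a free abelian group, in which case it is Grothendieck rigid, or it contains infinitely many non-isomorphic finitely generated subgroups whose inclusions induce isomorphisms of profinite completions. In particular, for every $n\ge 4$, the pure braid group on $n$ strands and the pure mapping class group of the sphere with $n+1$ punctures have infinite profinite genus. The proof extends the fibre product construction of Platonov and Tavgen from direct products to group extensions whose monodromy contains two multitwists. It does not require the ambient group to contain a product of non-abelian free groups. Finite generation is achieved by forming the fibre products over powers of Thompson's group $V$, with specially chosen generating pairs.
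\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finitely generated, residually finite group, with profinite completion $\wh\G$. The finitely generated, residually finite groups $\La$ with $\wh\La\cong\wh\G$, counted up to isomorphism, make up the {\em profinite genus} of $\G$, and $\G$ is {\em profinitely rigid} when it is alone in its genus. One way for rigidity to fail is through subgroups. An inclusion $\La\hr\G$ of a finitely generated proper subgroup is a {\em Grothendieck pair} if it induces an isomorphism $\wh\La\to\wh\G$, and $\G$ is {\em Grothendieck rigid} if it has no such subgroup. These last two definitions make sense without residual finiteness, and we shall use them for all finitely generated groups.

The profinite rigidity of mapping class groups is recorded as an open problem in \cite{AHHW}. Nyberg-Brodda \cite{NB} recently showed that the braid group $B_n$ is not profinitely rigid for $n\ge4$. He varies the way in which $B_n$ is a central extension, which produces finitely many groups in its genus, and he draws attention to the problems of treating other mapping class groups and of deciding whether the genus is infinite. The centre of the pure braid group $P_n$ is a direct factor, so his construction is not available there: one has $P_n\cong \PMod(S_{0,n+1})\times\Z$, where the first factor is the pure mapping class group of the sphere with $n+1$ punctures. We settle the rigidity problem for these groups.

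\begin{letterthm}\label{t:braid}
Let $\G$ be $P_n$ or $\PMod(S_{0,n+1})$ with $n\ge 4$, or the pure Artin group of an irreducible finite Coxeter group of rank at least $3$. Then there are infinitely many Grothendieck pairs $\La_k\hr\G$ with the $\La_k$ pairwise non-isomorphic. In particular, $\G$ has infinite profinite genus.
\end{letterthm}

Each of these groups is an {\em arrangement group}, that is, the fundamental group of the complement of a finite, non-empty set $\A$ of hyperplanes in $\CP^d$ with $d\ge2$. (Affine arrangements are included by adding the hyperplane at infinity.) Artal Bartolo, Cogolludo-Agust\'in, Guerville-Ball\'e and Marco-Buzun\'ariz \cite{ACGM} found two Galois conjugate line arrangements with non-isomorphic groups, so some arrangement groups were already known not to be determined by their finite quotients. Our main result shows that, apart from one elementary family, none of them is. By a {\em multiple flat} of $\A$ we mean a linear subspace of codimension $2$ that lies in at least three hyperplanes of $\A$.

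\begin{letterthm}\label{t:arr}
Let $\G$ be the group of an arrangement $\A$.
\begin{enumerate}
\item If $\A$ has at most one multiple flat, then $\G$ is the direct product of a free group and a free abelian group, and it is Grothendieck rigid.
\item If $\A$ has at least two multiple flats, then there are infinitely many Grothendieck pairs $\La_k\hr\G$ with the $\La_k$ pairwise non-isomorphic.
\end{enumerate}
\end{letterthm}

The study of such pairs began with a question of Grothendieck \cite{Gr}. The first examples are due to Platonov and Tavgen \cite{PT}, and their argument was developed by Bass and Lubotzky \cite{BL} and by Bridson and Grunewald \cite{BG}, who obtained finitely presented examples. For free groups it gives the following.

\begin{proposition}[\cite{PT, BL}]\label{p:PT}
Let $F$ be a free group of finite rank and let $\alpha,\beta:F\onto Q$ be epimorphisms to an infinite, finitely presented group with $\wh Q=1$ and $H_2(Q,\Z)=0$. Then the inclusion of the fibre product $P=\{(v,w)\mid \alpha(v)=\beta(w)\}$ in $F\times F$ is a Grothendieck pair.
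\end{proposition}

Bridson and Reid \cite{BR} obtain infinite families of non-isomorphic fibre products by varying $Q$ and recovering it from the abstract group $P$. We shall distinguish our subgroups on the same principle. Higman--Thompson groups were used in the role of $Q$ by Corson, Hughes, M\"oller and Varghese \cite{CHMV} in their work on right-angled Coxeter groups.

From now on, $F$ is the free group with basis $x,y$. Two multiple flats of an arrangement give an epimorphism $\G\onto F\times F$, and one would like to take the preimage of $P$. The difficulty lies in the kernel. For $\G=\PMod(S_{0,5})$ this is a free group of infinite rank, so there is no evident reason for the preimage to be finitely generated, or for its finite quotients to extend to $\G$. Nor can one work inside a product subgroup, since $B_4$ contains no copy of $F\times F$ \cite{Ak}. The following notion will replace commutation.

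Let $N$ be a normal subgroup of $\G$ and let $f:\G\to F$ be a homomorphism. An element of $F$ is {\em peripheral} if it is conjugate to a power (possibly trivial) of $x$, $y$ or $xy$. We call $\tau\in\ker f$ a {\em peripheral twist} of $N$ if $N$ has a generating set each of whose elements $s$ satisfies
$$\tau s\tau^{-1}=a_s\,s\,a_s^{-1}$$
for some $a_s\in N$ that commutes with $\tau$ and has peripheral image under $f$. The model is a product of Dehn twists about the boundaries of disjoint discs in a punctured plane. We write $V$ for Thompson's group.

\begin{letterthm}\label{t:twisted}
Let $\G$ be a finitely generated group with a finitely generated normal subgroup $N$, and let $f,g:\G\to F$ be homomorphisms with $f(N)=F$ and $g(N)=1$. Suppose that there are peripheral twists $\tau_1,\tau_2$ of $N$ with $g(\tau_1)=x$ and $g(\tau_2)=y$.

Then for every $k\ge1$ there are epimorphisms $\alpha,\beta:F\onto V^k$ such that the inclusion of
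$$\La_k=\{\gamma\in\G\mid \alpha f(\gamma)=\beta g(\gamma)\}$$
in $\G$ is a Grothendieck pair.
\end{letterthm}

In contrast to Proposition \ref{p:PT}, our proof requires $\alpha$ and $\beta$ to be chosen with care. We choose $\alpha$ so that peripheral elements become torsion. A power of each twist then commutes with $N$ in the action on the cosets of any finite-index subgroup of $\La_k$, and this controls the finite quotients. For finite generation, we show that the relations responsible for this commutation can be transported by an arbitrarily high power of a twist, at a cost that does not depend on the exponent. We then choose $\beta$ so that a large finite subset of $V^k$ is reached by a bounded number of such moves.

Section \ref{s:V} supplies the two generating pairs of $V^k$, and Theorem \ref{t:twisted} is proved in Section \ref{s:twisted}. We apply it to arrangements in Section \ref{s:arr}, and complete the proofs of Theorems \ref{t:braid} and \ref{t:arr} in Section \ref{s:iso}. Our subgroups are finitely generated; we make no claim that they are finitely presented.

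\section{Preliminaries}

\subsection{Profinite completions}\label{s:prof}

A subgroup $\La<\G$ is {\em dense} if it maps onto every finite quotient of $\G$, which means that $\wh\La\to\wh\G$ is surjective. The map $\wh\La\to\wh\G$ is injective if every finite-index subgroup of $\La$ has the form $\La\cap\G_1$ with $\G_1$ of finite index in $\G$. For dense subgroups the converse also holds. It follows that if $\La\hr\G$ is a Grothendieck pair and $K<\La$ is normal in $\G$, then $\La/K\hr\G/K$ is a Grothendieck pair.

\subsection{Maps to free groups}

We need two classical facts about a free group of finite rank. A finitely generated normal subgroup is trivial or of finite index, and no finitely generated proper subgroup is dense (M.~Hall). We also need the following case of a theorem of Grothendieck \cite{Gr}; see \cite[Theorem 1.1]{JL}.

\begin{theorem}\label{t:groth}
If $\La\hr\G$ is a Grothendieck pair, then every homomorphism from $\La$ to a free group of finite rank extends uniquely to $\G$.
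\end{theorem}

In \cite{JL} the groups are assumed to be residually finite. The general case follows on replacing $\La$ and $\G$ by their images in $\wh\G$.

\subsection{Extensions with finite kernel}

The hypothesis on $H_2$ enters through a standard observation.

\begin{lemma}\label{l:split}
Let $1\to A\to G\to Q\to1$ be exact, with $A$ finite, $Q$ finitely generated, $\wh Q=1$ and $H_2(Q,\Z)=0$. Then $G$ has a characteristic subgroup that maps isomorphically to $Q$.
\end{lemma}

\begin{proof}
The centraliser of $A$ has finite index in $G$, so it maps onto $Q$. It is a central extension of $Q$, and it splits because $H_1(Q,\Z)=H_2(Q,\Z)=0$. Hence $G=A\times Q_0$ with $Q_0\cong Q$, and $Q_0$ is the intersection of the finite-index subgroups of $G$.
\end{proof}

\subsection{Thompson's group $V$}

Let $\Ca=\{0,1\}^{\mathbb N}$, and let $[w]\subset\Ca$ be the cylinder of sequences that begin with the finite word $w$. The group $V$ consists of the homeomorphisms of $\Ca$ that are locally given by prefix replacements $w\omega\mapsto w'\omega$. It is infinite, simple and finitely presented \cite{CFP}, and it is acyclic \cite{SW}. Thus $V^k$ is finitely presented, has no non-trivial finite quotient, and has $H_2(V^k,\Z)=0$. Moreover, $V$ is {\em uniformly simple} \cite{GG}: there is an integer $\nu_0$ such that, for each $v\ne1$, every element of $V$ is a product of at most $\nu_0$ conjugates of $v^{\pm1}$.

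For a non-empty clopen set $U\subset\Ca$, let $V(U)$ be the subgroup of elements supported in $U$. Between any two non-empty clopen sets there is a homeomorphism given locally by prefix replacements. So $V(U)\cong V$, and any $n$ disjoint non-empty clopen sets are permuted cyclically by an element of order $n$ supported in their union.

\begin{lemma}\label{l:overlap}
If $U,U'$ are clopen and $U\cap U'\neq\emptyset$, then $V(U)$ and $V(U')$ generate $V(U\cup U')$.
\end{lemma}

\begin{proof}
For any $\epsilon>0$, the transpositions of disjoint cylinders of diameter less than $\epsilon$ generate a normal subgroup of the simple group $V(U\cup U')$, so they generate the whole group. If $\epsilon$ is small, then each of two such cylinders $D,D'$ lies in $U$ or in $U'$, and some cylinder $D''\subset U\cap U'$ is disjoint from both. Now $(D\ D')=(D\ D'')(D'\ D'')(D\ D'')$.
\end{proof}

\begin{lemma}\label{l:orders}
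There is an integer $\nu$ such that, for all $k\geq 1$ and all primes $p_1,\dots,p_\nu$, every element of $V^k$ can be written as $v_1\cdots v_\nu$ with $v_i^{p_i}=1$.
\end{lemma}

\begin{proof}
It suffices to treat $k=1$. An involution $\iota\in V$ determines a clopen partition $\Ca={\rm Fix}(\iota)\sqcup D\sqcup\iota D$, so the involutions with non-empty fixed set form one conjugacy class. For any primes $p,p'$, residual finiteness of the $(p,p',2)$ triangle group gives a finite group containing elements of orders $p$ and $p'$ whose product has order $2$. Let this group permute regularly a family of disjoint cylinders that does not cover $\Ca$. We see that every involution in our class is the product of an element of order $p$ and one of order $p'$. By uniform simplicity, $\nu=2\nu_0$ will do.
\end{proof}

\section{Two generating pairs for $V^k$}\label{s:V}

Both constructions in this section store many elements in a single one by placing them on disjoint sets, in the manner of the two-generator embedding theorem of B.H.~and H.~Neumann \cite{NN}. They are retrieved using the fact that commuting elements of pairwise coprime orders are all powers of their product. Elements of $V$ act on the left, and we regard $V$ as the diagonal subgroup of $V^k$.

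\begin{proposition}\label{p:torsion}
For every $k\ge1$, the group $V^k$ is generated by two elements $a,b$ such that $a$, $b$ and $ab$ have finite order.
\end{proposition}

\begin{proof}
By Lemma \ref{l:orders}, $V^k$ has generators $h_0,\dots,h_{r-1}$ whose orders are odd and pairwise coprime. Put $n=6r+1$. Partition $\Ca$ into non-empty clopen blocks $C_i$, $i\in\Z/n$, and choose $b\in V$ of order $n$ with $bC_i=C_{i+1}$. Let $a_0$ be the involution that interchanges $C_{3i}$ and $C_{3i+2}$ by means of $b^{\pm2}$, for $0\le i<2r$, and is the identity elsewhere.

Using an isomorphism $V\cong V(C_1\cup C_4)$, view the $h_l$ as generators of $V(C_1\cup C_4)^k$. Then $h_l'=b^{6l}h_lb^{-6l}$ is supported, in each coordinate, in $D_l=C_{6l+1}\cup C_{6l+4}$. Define
$$a=a_0h_0'\cdots h_{r-1}'.$$
The factors have disjoint supports and coprime orders, so $a$ has finite order and each $h_l'$ is a power of $a$. Therefore $\<a,b\>$ contains $V(C_i\cup C_{i+3})^k$ for every $i$. Since $3$ is prime to $n$, Lemma \ref{l:overlap} gives $\<a,b\>=V^k$.

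To see that $ab$ has finite order, fix a coordinate. For $\xi\in D_l$ we have $ab(\xi)=b^{-1}\xi$, and hence $(ab)^2(\xi)=h_l'(\xi)$. So $D_l\cup b^{-1}D_l$ is invariant under $ab$, which has finite order there. The remaining blocks are permuted by $ab$, and on each of them $ab$ agrees with a power of $b$. A power of $b$ that preserves a block is trivial, so $ab$ has finite order on these blocks too.
\end{proof}

In the next result it is essential that $L$ does not depend on $E$.

\begin{proposition}\label{p:bounded}
There is an integer $L$ with the following property. For all $k,m\ge1$ and every finite set $E\subset V^k$, there exist $t,u\in V^k$ such that
\begin{enumerate}
\item every coordinate of $t$ has infinite order, and
\item every element of $E$ is a product of at most $L$ elements of $\<t^m\>\cup\<u^m\>$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $t\in V$ by $t(00\omega)=0\omega$, $t(01\omega)=10\omega$ and $t(1\omega)=11\omega$. Put $\theta=t^m$ and, for $i\in\Z$,
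$$A_i=\theta^i[0],\qquad B_i=\Ca\ssm A_i,\qquad U_i=A_{i+1}\ssm A_i=\theta^iU_0.$$
The sets $A_i$ increase strictly. Their intersection is $\{0^\infty\}$ and their union is $\Ca\ssm\{1^\infty\}$.

Let $v\in V$. Since $v(0^\infty)\neq1^\infty$, both $A_{-n}$ and $vA_{-n}$ lie in $A_{n-1}$ for all large $n$. There is then $v'\in V(A_n)$ that agrees with $v$ on $A_{-n}$, and $v'^{-1}v\in V(B_{-n})$. We may therefore fix $n$ so that
$$E\subset V(A_n)^k\cdot V(B_{-n})^k.$$
Apply Lemma \ref{l:orders} to both factors of each element of $E$, using new primes each time. We obtain elements $h_1,\dots,h_r$, each lying in $V(A_n)^k$ or $V(B_{-n})^k$, such that every element of $E$ is a product of $2\nu$ of them, and $h_l^{p_l}=1$ for distinct primes $p_l$ not dividing $m$.

Choose one more odd prime $p_0\nmid m$. The complement of $U_1\cup\dots\cup U_r$ is the disjoint union of
$$A_1=U_0\sqcup A_{-1}\sqcup U_{-1}\qquad\text{and}\qquad B_{r+1}=U_{r+1}\sqcup B_{r+3}\sqcup U_{r+2}.$$
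Cutting each of $U_{-1}$ and $U_{r+2}$ into $p_0-2$ pieces, we find $s\in V(A_1\cup B_{r+1})$ of order $p_0$ with $sU_0=A_{-1}$ and $sU_{r+1}=B_{r+3}$. The element $\theta^{n+1}s\theta^{-l}$ maps $U_l$ onto $A_n$, and $\theta^{-n-r-3}s\theta^{r+1-l}$ maps $U_l$ onto $B_{-n}$. For one of these two elements, say $c_l$, we have $h_l':=c_l^{-1}h_lc_l\in V(U_l)^k$. Define
$$u=s\,h_1'\cdots h_r'.$$
The factors commute, and their orders are prime to each other and to $m$. So each factor is a power of $u^m$. Hence $h_l=c_lh_l'c_l^{-1}$ is a product of seven elements of $\<t^m\>\cup\<u^m\>$, and we can take $L=14\nu$.
\end{proof}

\section{Fibre products in the presence of twists}\label{s:twisted}

Throughout this section, $\G$ is a finitely generated group, $N$ is a finitely generated normal subgroup, and $\pi:\G\to Q$ is a homomorphism with $\pi(N)=Q$. We write $M=N\cap\ker\pi$. Given a second homomorphism $\pi':\G\to Q$ with $\pi'(N)=1$, we consider
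$$\La=\{\gamma\in\G\mid\pi(\gamma)=\pi'(\gamma)\}.$$
Note that $\G=\La N$ and $\La\cap N=M$. In this section, groups act on the right.

\begin{definition}
An element $\sigma\in\ker\pi$ is an {\em $M$-twist} if for each $n\in N$ there exist $b_1,\dots,b_l\in M$ such that
\begin{equation}\label{e:twist}
\sigma^jn\sigma^{-j}=b_1^j\cdots b_l^j\,n\qquad\text{for all }j\in\Z.
\end{equation}
\end{definition}

Because $M$ is normal in $N$, the elements $n$ that admit an expression (\ref{e:twist}) form a subgroup. It is therefore enough to check the condition on generators of $N$. We shall use (\ref{e:twist}) only in the following way: if $\omega$ is a point of a $\G$-set, then
\begin{equation}\label{e:commute}
\omega b_1^j=\dots=\omega b_l^j=\omega\quad\Longrightarrow\quad \omega\sigma^jn=\omega n\sigma^j.
\end{equation}

\subsection{Finite quotients}

\begin{proposition}\label{p:quotients}
Suppose that $\wh Q=1$, that $H_2(Q,\Z)=0$ and that $\pi'$ is surjective. Suppose too that there is an $M$-twist $\sigma$ such that $\pi'(\sigma)^j$ normally generates $Q$ for every $j\ge1$. Then $\wh\La\to\wh\G$ is an isomorphism.
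\end{proposition}

\begin{proof}
The map $(\pi,\pi'):\G\to Q\times Q$ is surjective and $Q\times Q$ has no non-trivial finite quotient. So the kernel of this map is dense, and therefore $\La$ is dense.

Let $X$ be the set $Q$ with the transitive action $\xi\cdot\gamma=\pi'(\gamma)^{-1}\xi\,\pi(\gamma)$. The stabiliser of $1$ is $\La$. Given a subgroup $\La_1<\La$ of finite index $d$, let $Y=\La_1\backslash\G$, with base point $o$. There is an equivariant map $Y\to X$ sending $o$ to $1$, and its fibres have $d$ points.

The group $M$ acts trivially on $X$, so $b^{d!}$ acts trivially on $Y$ for every $b\in M$. By (\ref{e:commute}), the action of $\sigma^{d!}$ on $Y$ commutes with that of $N$. As $N$ is normal, the same is true of the normal closure $H$ of $\sigma^{d!}$ in $\G$. We have $\pi(H)=1$ and $\pi'(H)=Q$, so $H$ permutes the fibres of $Y\to X$ transitively. Consequently, an element of $M$ that fixes one fibre pointwise acts trivially on $Y$. Thus $M$ has finite image in ${\rm Sym}(Y)$.

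The image $\overline N$ of $N$ in ${\rm Sym}(Y)$ is therefore an extension of $Q$ with finite kernel. Let $Q_0<\overline N$ be the characteristic subgroup given by Lemma \ref{l:split}. It acts simply transitively on $X$, so it has $d$ orbits in $Y$ and each of them meets each fibre exactly once. The image of $\G$ normalises $Q_0$, so $\G$ permutes these orbits. The stabiliser $\G_1$ of the orbit of $o$ has finite index in $\G$. Since $\La$ is the stabiliser of the fibre through $o$, we have $\La\cap\G_1=\La_1$, as required.
\end{proof}

\subsection{Finite generation}

\begin{proposition}\label{p:fg}
Suppose that $Q$ is finitely presented and let $\sigma_1,\sigma_2$ be $M$-twists. For every $L\ge 1$ there is a finite generating set $E$ of $Q$, independent of $\pi'$, with the following property. If every element of $E$ is a product of at most $L$ elements of $\<\pi'(\sigma_1)\>\cup\<\pi'(\sigma_2)\>$, then $\La$ is finitely generated.
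\end{proposition}

\begin{proof}
Let $S$ be a finite symmetric generating set for $N$, with word length $|\cdot|$. Choose expressions (\ref{e:twist}) for both twists and all $n\in S$, and let $B\subset M$ be the finite set of elements $b_i$ that occur. Choose $c\ge1$ with $|b|\le c$ for all $b\in B$, and define
$$E=\{\pi(n)\mid n\in N,\ |n|\le Lc+1\}.$$

Suppose that $\pi'$ satisfies the hypothesis. For each $n\in N$ with $|n|\le Lc+1$, choose a product $\gamma_n$ of at most $L$ elements of $\<\sigma_1\>\cup\<\sigma_2\>$ with $\pi'(\gamma_n)=\pi(n)^{-1}$. Since $\pi(\gamma_n)=1$, we have $\gamma_nn^{-1}\in\La$. Let $\La_0$ be the subgroup generated by the following finite subsets of $\La$:
\begin{enumerate}
\item[(a)] the elements $\gamma_nn^{-1}$ with $|n|\le Lc+1$;
\item[(b)] the elements $nbn^{-1}$ with $b\in B$ and $|n|\le Lc$;
\item[(c)] a finite set $R$ whose normal closure in $N$ is $M$;
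\item[(d)] a finite set whose image generates $\G/N$.
\end{enumerate}
We shall prove that $\La_0=\La$. Let $Y=\La_0\backslash\G$, with base point $o$. By (d) we have $Y=oN$, and by (a) we have $o\gamma_n=on$. Say that $\omega\in Y$ is {\em $r$-good} if $B$ fixes $\omega n$ for all $n\in N$ with $|n|\le r$. By (b), the point $o$ is $Lc$-good.

\smallskip
\noindent{\em Claim. If $\omega$ is $r$-good with $r\ge c$, then $\omega\sigma_i^j$ is $(r-c)$-good for $i=1,2$ and all $j\in\Z$.}
\smallskip

Applying (\ref{e:commute}) one generator at a time, we obtain $\omega\sigma_i^jn=\omega n\sigma_i^j$ whenever $|n|\le r$. If $|n|\le r-c$ and $b\in B$, then $|nb|\le r$, so
$$\omega\sigma_i^jnb=\omega nb\,\sigma_i^j=\omega n\sigma_i^j=\omega\sigma_i^jn.$$
This proves the claim.

Now suppose that $o$ is $r$-good with $r\ge Lc$. At most $L$ applications of the claim show that $on=o\gamma_n$ is $(r-Lc)$-good for every $n$ with $|n|\le Lc+1$. Hence $o$ is $(r+1)$-good. By induction $o$ is $r$-good for all $r$, which means that $B$ acts trivially on $Y$.

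By (\ref{e:commute}), the actions of $H=\<\sigma_1,\sigma_2\>$ and $N$ on $Y$ now commute. For $h\in H$ and $s\in S$ we have $ohs=osh=o\gamma_sh$, so the orbit $oH$ is $N$-invariant and therefore equals $Y$. The set $R$ fixes $o$ by (c), so it fixes every point of $oH=Y$. Thus $M$ acts trivially on $Y$, and in particular $M<\La_0$. Finally, (d) gives $\La=\La_0(\La\cap N)=\La_0M=\La_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:twisted}}

Let $Q=V^k$. By Proposition \ref{p:torsion} there are an epimorphism $\alpha:F\onto Q$ and an integer $m\ge 1$ such that $\alpha$ kills the $m$-th power of every peripheral element. Put $\pi=\alpha f$ and $\sigma_i=\tau_i^m$. Let $s$ and $a_s$ be as in the definition of the peripheral twist $\tau_i$, and let $b=a_s^m\in M$. Since $\tau_i$ commutes with $a_s$,
$$\sigma_i^js\sigma_i^{-j}=b^jsb^{-j}=b^j(sb^{-1}s^{-1})^j\,s .$$
So $\sigma_1$ and $\sigma_2$ are $M$-twists.

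Take $L$ from Proposition \ref{p:bounded}, and let $E$ be the set that Proposition \ref{p:fg} provides for this $L$. Next take $t,u$ from Proposition \ref{p:bounded} for these $E$ and $m$. Define $\beta(x)=t$, $\beta(y)=u$ and $\pi'=\beta g$. Then $\pi'(\sigma_1)=t^m$ and $\pi'(\sigma_2)=u^m$. As $E$ generates $Q$, both $\beta$ and $\pi'$ are surjective.

Proposition \ref{p:fg} shows that $\La_k$ is finitely generated. Every positive power of $t$ is non-trivial in each coordinate and so normally generates $Q$. Hence Proposition \ref{p:quotients} applies with $\sigma=\sigma_1$. The cosets of $\La_k$ in $\G$ are in bijection with $Q$, so $\La_k$ has infinite index. \qed

\section{Twists in arrangement groups}\label{s:arr}

\begin{proposition}\label{p:lines}
Let $\G$ be the group of an arrangement $\A$ of lines in $\CP^2$ with at least two multiple points. Then there are a finitely generated normal subgroup $N$ of $\G$ and epimorphisms $f,g:\G\onto F$, with $f(N)=F$ and $g(N)=1$, for which the conclusion of Theorem \ref{t:twisted} holds.
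\end{proposition}

\begin{proof}
Let $X$ be the complement of $\A$, and let $p,q$ be distinct points that each lie on at least three of its lines. Choose affine coordinates $(z,w)$ in which $pq$ is the line at infinity, the other lines through $q$ are vertical ($z$ constant), and the other lines through $p$ are horizontal ($w$ constant). Select three lines of $\A$ through $p$ and three through $q$. Each of $w$ and $z$ then defines a map from $X$ to $\CP^1$ with three points removed, and in each case at least two of these points are finite.

Identify the fundamental groups of the two targets with $F$, so that the loops around the punctures are conjugate to $x$, $y$ and $(xy)^{-1}$, with $x$ and $y$ belonging to finite punctures. Put $f=w_*$ and $g=z_*$.

Let $X'\subset X$ be obtained by removing, in addition, the line at infinity and the vertical lines through all affine intersection points of $\A$. The map $\G'=\pi_1X'\to\G$ is surjective, and we use the same letters $f,g$ for the induced maps on $\G'$. The coordinate $z$ makes $X'$ a fibre bundle whose base and fibre are both copies of $\C$ with finitely many punctures. The fundamental group $N'$ of the fibre is a finitely generated normal subgroup of $\G'$. We have $g(\G')=F$ and $g(N')=1$. Also $f(N')=F$, since $w$ identifies the fibre with the complement of a finite set in the thrice-punctured sphere.

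We now construct the twists. Let $\ell$ be a vertical line among the three selected lines through $q$, and translate so that $\ell=\{z=0\}$. Let $(0,w_1),\dots,(0,w_h)$ be the distinct points at which the non-vertical affine lines of $\A$ meet $\ell$. Choose disjoint closed round discs $D_j\subset\C$ centred at the $w_j$. Let $W$ be the complement of their interiors, and choose a point $w_0\in W$ and paths in $W$ from $w_0$ to the circles $\partial D_j$, disjoint except at $w_0$. For small $\epsilon>0$,
$$\{0<|z|\le\epsilon\}\times W\subset X',$$
and the only removed lines that meet the bidisc $\Delta_j=\{|z|\le\epsilon\}\times D_j$ are those through its centre.

Take $(\epsilon,w_0)$ as base point, and let $\tau$ be the class of the loop $(\epsilon e^{i\vartheta},w_0)$. Using the chosen paths in the fibre $z=\epsilon$, let $N_j<N'$ be the subgroup carried by $(\{\epsilon\}\times D_j)\cap X'$, and let $a_j\in N_j$ be the class of $\partial D_j$. The subgroups $N_j$ generate $N'$, and the product region displayed above shows that $\tau$ commutes with each $a_j$.

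The circle action $(z,w-w_j)\mapsto e^{i\vartheta}(z,w-w_j)$ preserves $\Delta_j\cap X'$, so its orbits represent central elements of $\pi_1(\Delta_j\cap X')$. The orbit of a point of $\{\epsilon\}\times\partial D_j$ is a $(1,1)$ curve on the torus $\{|z|=\epsilon\}\times\partial D_j$, and it represents $a_j\tau$. Therefore
$$\tau s\tau^{-1}=a_j^{-1}sa_j\qquad\text{for all }s\in N_j.$$
We have $f(\tau)=1$ because $w$ is constant on this loop. The finite punctures in the target of $w$ are among the $w_j$, so $D_j$ contains at most one of them and $f(a_j)$ is peripheral. Thus $\tau$ is a peripheral twist of $N'$, and $g(\tau)$ is a loop around the puncture corresponding to $\ell$.

A conjugate of a peripheral twist is again one, and $g$ is surjective. So there are peripheral twists with images $x$ and $y$ under $g$, and Theorem \ref{t:twisted} applies to $\G'$. The kernel of $\G'\to\G$ is killed by $f$ and $g$, so it lies in each of the subgroups obtained. By Section \ref{s:prof}, their images $\La_k<\G$ form Grothendieck pairs. We take $N$ to be the image of $N'$.
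\end{proof}

\section{Infinitely many isomorphism types: Theorems \ref{t:braid} and \ref{t:arr}}\label{s:iso}

We keep the notation of Proposition \ref{p:lines}. Our aim is to recover $k$ from the abstract group $\La_k$, and we shall do this by examining its free quotients.

\subsection{Free quotients of arrangement groups}

Consider the subvariety of $\Hom(\G,\C^*)$ formed by the characters $\chi$ with $H^1(\G,\C_\chi)\ne0$. Arapura \cite[Section V]{Ar} proved that each of its positive-dimensional irreducible components through the trivial character has the form $\phi^*\Hom(\pi_1C,\C^*)$. Here $\phi:X\to C$ is a surjective morphism, with connected generic fibre, from the complement $X$ of $\A$ to a smooth curve of negative Euler characteristic. We need the following well-known consequence; compare \cite{Cat}.

\begin{lemma}\label{l:pencil}
Let $h:\G\onto F$ be an epimorphism. There are a finitely generated normal subgroup $K$ of $\G$ and an epimorphism $\psi$ from $\G$ to a free group such that $h(K)=1$, and every homomorphism $\G\to F$ that kills $K$ factors through $\psi$.
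\end{lemma}

\begin{proof}
For every character $\chi$ of $F$, the group $H^1(F,\C_\chi)$ is non-zero and injects into $H^1(\G,\C_{\chi h})$. So the torus $h^*\Hom(F,\C^*)$ lies in $\phi^*\Hom(\pi_1C,\C^*)$ for some $\phi$ as above. As $X$ is rational, $C$ is a punctured sphere. Put $\psi=\phi_*$.

Over the complement $C_0$ of a finite set in $C$, the map $\phi$ is a fibre bundle. Let $K$ be the image in $\G$ of the fundamental group of its fibre. This is finitely generated, and it is normal because $\pi_1(\phi^{-1}C_0)\to\G$ is onto. All the characters in $h^*\Hom(F,\C^*)$ kill $K$, so $h(K)\subset[F,F]$. Being a finitely generated normal subgroup of infinite index, $h(K)$ is trivial.

A homomorphism $\G\to F$ that kills $K$ induces a homomorphism $\pi_1C_0\to F$. A small loop around a point of $C\ssm C_0$ has a positive power that lifts to a meridian of a component of the fibre over that point. This meridian is trivial in $\G$, and $F$ is torsion-free, so the loop is killed. Hence the homomorphism factors through $\pi_1C$.
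\end{proof}

\subsection{Recovering $k$}

Call two epimorphisms $h,h':G\onto F$ {\em independent} if there is no epimorphism from $G$ to a free group through which both factor. Let $\kappa(G)$ be the supremum of the integers $j$ for which $G$ has an independent pair whose image in $F\times F$ is the fibre product of two epimorphisms $F\onto V^j$. This depends only on the isomorphism type of $G$.

\begin{proposition}\label{p:kappa}
$\kappa(\La_k)=k$.
\end{proposition}

\begin{proof}
The map $(f,g):\G\to F\times F$ is onto, so it sends $\La_k$ onto the fibre product of $\alpha$ and $\beta$. Suppose that $f=\bar f\psi$ and $g=\bar g\psi$ on $\La_k$, where $\psi$ is an epimorphism to a free group. By Theorem \ref{t:groth}, $\psi$ extends to $\G$ and both identities hold on $\G$. The finitely generated normal subgroup $\psi(N)$ lies in $\ker\bar g$, which has infinite index, so $\psi(N)=1$. This contradicts $f(N)=F$. The restrictions of $f$ and $g$ are therefore independent, and $\kappa(\La_k)\ge k$.

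Conversely, let $h,h'$ be an independent pair for $\La_k$ whose image is the fibre product $P'$ of $\alpha',\beta':F\onto V^j$. Extend $h$ and $h'$ to $\G$ by Theorem \ref{t:groth}, and let $K$ be the subgroup that Lemma \ref{l:pencil} provides for $h$. Independence forces $h'(K)\ne1$. Thus $h'(K)$ has finite index in $F$, and $\beta'$ maps it onto $V^j$. The group $(h,h')(\G)$ contains both $1\times h'(K)$ and $1\times\ker\beta'$, so it contains $1\times F$. As $h$ is onto, $(h,h')(\G)=F\times F$.

Now consider the two epimorphisms
$$(\alpha f,\beta g):\G\onto V^k\times V^k\qquad\text{and}\qquad(\alpha'h,\beta'h'):\G\onto V^j\times V^j.$$
The kernel of the first lies in $\La_k$. Its image under the second is therefore a normal subgroup of $V^j\times V^j$ contained in the diagonal, and this is trivial because $V^j$ has trivial centre. So $V^{2k}$ maps onto $V^{2j}$, whence $j\le k$.
\end{proof}

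\subsection{Proof of Theorem \ref{t:arr}}

By the Zariski--Lefschetz theorem \cite{HL}, intersecting $\A$ with a generic plane does not change $\G$, and the multiple flats correspond to the multiple points of the resulting line arrangement. So we may assume that $\A$ consists of lines in $\CP^2$. Part (2) follows from Propositions \ref{p:lines} and \ref{p:kappa}.

For (1), send a line of $\A$ to infinity, choosing one through the multiple point if there is one. The affine part of $\A$ then consists of $r\ge0$ parallel lines and $s\ge0$ further lines, each of which meets every other affine line in a double point. Oka and Sakamoto \cite{OS} proved that if two curves of degrees $d_1,d_2$ in $\C^2$ meet in $d_1d_2$ distinct points, then the fundamental group of the complement of their union is the direct product of the groups of the two complements. By induction on $s$ we obtain $\G\cong F_r\times\Z^s$, with $F_r$ free of rank $r$.

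Let $\La<\G$ be finitely generated and dense. By M.~Hall's theorem, $\La$ maps onto $F_r$. Thus $\G=\La\Z^s$, so $\La$ is normal and $\G/\La$ is a finitely generated abelian group. Density implies that $\La=\G$. \qed

\subsection{Proof of Theorem \ref{t:braid}}

The pure Artin group of a finite Coxeter group is the group of its complexified reflection arrangement, and $P_n$ is the case of the symmetric group on $n$ letters, which has rank $n-1$. Each edge of the Coxeter diagram gives a multiple flat, namely the subspace fixed by the corresponding dihedral subgroup, and distinct edges give distinct flats. A connected diagram with at least three vertices has at least two edges. The group $\PMod(S_{0,n+1})$ is the group of the projectivised braid arrangement in $\CP^{n-2}$, which has $\binom n3$ multiple flats.

Theorem \ref{t:arr}(2) therefore applies in all cases. Artin groups of finite type are linear \cite{CW} and $\PMod(S_{0,n+1})$ embeds in $P_n$, so $\G$ and its subgroups $\La_k$ are residually finite. Hence every $\La_k$ belongs to the profinite genus of $\G$. \qed

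\medskip
The range of $n$ is sharp for the existence of Grothendieck pairs: $P_3\cong F\times\Z$ and $\PMod(S_{0,4})\cong F$ are Grothendieck rigid, by the argument for Theorem \ref{t:arr}(1).

\section{Some questions}

Our construction starts from epimorphisms to $F$, so it does not apply directly to the full braid groups, whose abelianisation is cyclic.

\begin{question}
Are $B_4$ and ${\rm Aut}(F)$ Grothendieck rigid?
\end{question}

Grothendieck posed his question for finitely presented groups, and Theorem \ref{t:braid} leaves that version untouched.

\begin{question}
Is there a Grothendieck pair $\La\hr\PMod(S_{0,5})$ with $\La$ finitely presented?
\end{question}

\begin{question}
Let $\G$ be an extension of one non-abelian free group of finite rank by another. Must $\G$ have a subgroup of finite index that fails to be Grothendieck rigid, even when $\G$ is hyperbolic?
\end{question}

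\begin{thebibliography}{99}

\bibitem{Ak} A.M.~Akimenkov, {\em Subgroups of the braid group $B_4$}, Math. Notes {\bf 50} (1991), 1211--1218.

\bibitem{AHHW} N.~Andrew, S.~Hensel, S.~Hughes and R.D.~Wade, {\em Problems on handlebody groups}, R. Soc. Open Sci. {\bf 13} (2026), 250502.

\bibitem{Ar} D.~Arapura, {\em Geometry of cohomology support loci for local systems I}, J. Algebraic Geom. {\bf 6} (1997), 563--597.

\bibitem{ACGM} E.~Artal Bartolo, J.I.~Cogolludo-Agust\'in, B.~Guerville-Ball\'e and M.~Marco-Buzun\'ariz, {\em An arithmetic Zariski pair of line arrangements with non-isomorphic fundamental group}, RACSAM {\bf 111} (2017), 377--402.

\bibitem{BL} H.~Bass and A.~Lubotzky, {\em Nonarithmetic superrigid groups: counterexamples to Platonov's conjecture}, Ann. of Math. {\bf 151} (2000), 1151--1173.

\bibitem{BG} M.R.~Bridson and F.J.~Grunewald, {\em Grothendieck's problems concerning profinite completions and representations of groups}, Ann. of Math. {\bf 160} (2004), 359--373.

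\bibitem{BR} M.R.~Bridson and A.W.~Reid, {\em Relatively hyperbolic groups, Grothendieck pairs, and uncountable profinite ambiguity among fibre products}, arXiv:2507.15009.

\bibitem{CFP} J.W.~Cannon, W.J.~Floyd and W.R.~Parry, {\em Introductory notes on Richard Thompson's groups}, Enseign. Math. {\bf 42} (1996), 215--256.

\bibitem{Cat} F.~Catanese, {\em Fibred K\"ahler and quasi-projective groups}, Adv. Geom. (2003), suppl., S13--S27.

\bibitem{CW} A.M.~Cohen and D.B.~Wales, {\em Linearity of Artin groups of finite type}, Israel J. Math. {\bf 131} (2002), 101--123.

\bibitem{CHMV} S.M.~Corson, S.~Hughes, P.~M\"oller and O.~Varghese, {\em Higman--Thompson groups and profinite properties of right-angled Coxeter groups}, Selecta Math. (N.S.) {\bf 32} (2026), Paper No.~28.

\bibitem{GG} \'S.R.~Gal and J.~Gismatullin, {\em Uniform simplicity of groups with proximal action}, with an appendix by N.~Lazarovich, Trans. Amer. Math. Soc. Ser. B {\bf 4} (2017), 110--130.

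\bibitem{Gr} A.~Grothendieck, {\em Repr\'esentations lin\'eaires et compactification profinie des groupes discrets}, Manuscripta Math. {\bf 2} (1970), 375--396.

\bibitem{HL} H.A.~Hamm and L\^e D\~ung Tr\'ang, {\em Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. {\bf 6} (1973), 317--355.

\bibitem{JL} A.~Jaikin-Zapirain and A.~Lubotzky, {\em Some remarks on Grothendieck pairs}, Groups Geom. Dyn. {\bf 19} (2025), 597--616.

\bibitem{NN} B.H.~Neumann and H.~Neumann, {\em Embedding theorems for groups}, J. London Math. Soc. {\bf 34} (1959), 465--479.

\bibitem{NB} C.-F.~Nyberg-Brodda, {\em Braid groups are not profinitely rigid}, arXiv:2607.20859.

\bibitem{OS} M.~Oka and K.~Sakamoto, {\em Product theorem of the fundamental group of a reducible curve}, J. Math. Soc. Japan {\bf 30} (1978), 599--602.

\bibitem{PT} V.P.~Platonov and O.I.~Tavgen, {\em On the Grothendieck problem of profinite completions of groups}, Soviet Math. Dokl. {\bf 33} (1986), 822--825.

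\bibitem{SW} M.~Szymik and N.~Wahl, {\em The homology of the Higman--Thompson groups}, Invent. Math. {\bf 216} (2019), 445--518.

\end{thebibliography}

\end{document}
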